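# Gaps at all energies in waveguides coupled by a periodic system of small windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two strips are coupled through periodically placed windows of length $2\varepsilon$. Borisov and Pankrashkin gave a sufficient condition for a gap to open at an energy below $9/4$. We remove the restrictions on the energy and on the type of crossing. For every geometry, gaps can open as $\varepsilon\to0$ only at finitely many energies of the whole half-line. Apart from one borderline equality, we decide at which of them a gap opens, and we find its edges. Besides gaps of length of order $1/|\ln\varepsilon|$, there are gaps of orders $\varepsilon^2$ and $\varepsilon^4$. At a simple crossing the band extrema are unique and non-degenerate, and we obtain convergent logarithmic expansions with error $O(\varepsilon^2)$. For a dense set of geometries we find the exact number of gaps in the entire spectrum.

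## 1. Setting and previous results

Let $d_+=\pi$, $d_-=d\in(0,\pi)$, $\Pi_+=\mathbb R\times(0,d_+)$ and $\Pi_-=\mathbb R\times(-d_-,0)$. For $0\le\varepsilon<h$, let $H^\varepsilon$ be the operator of the form $\int|\nabla u|^2$ on those $u\in H^1(\Pi_+)\oplus H^1(\Pi_-)$ that vanish for $x_2=\pm d_\pm$ and whose jump $[u](x_1)=u(x_1,+0)-u(x_1,-0)$ vanishes on $(-\varepsilon,\varepsilon)+2h\mathbb Z$.

Put $\omega=\pi/h$. For $\kappa\in\mathbb R/\omega\mathbb Z$, the fibre operator $H^\varepsilon(\kappa)$ is defined by the condition $u(x_1+2h,x_2)=e^{2ih\kappa}u(x_1,x_2)$. The quasimomentum used in [1] is $2h\kappa$. The eigenvalues $E^\varepsilon_1(\kappa)\le E_2^\varepsilon(\kappa)\le\dots$ are continuous and even in $\kappa$, and their ranges make up $\operatorname{spec}H^\varepsilon$. By [1, Lemma 2.1], for small $\varepsilon$ and all $\kappa$,
$$0\le E^\varepsilon_l(\kappa)-E^0_l(\kappa)\le C_l/|\ln\varepsilon| .\tag{1}$$
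This is the only result of [1] used in our proofs.

To our knowledge, the best result on the gaps of $H^\varepsilon$ is the following.

**Theorem (Borisov–Pankrashkin [1]).** *Suppose that dispersion curves of the lowest modes of $\Pi_+$ and $\Pi_-$ cross with slopes of opposite signs at $(\kappa_0,E_0)$, where $0<\kappa_0<\omega/2$ and $E_0<9/4$. Then for small $\varepsilon$ there is a gap with edges $E_0+c_\pm/|\ln\varepsilon|+O(|\ln\varepsilon|^{-2})$. The edges are attained at points $\kappa_0+c'_\pm/|\ln\varepsilon|+O(|\ln\varepsilon|^{-3/2})$ and at their mirror images. The constants $c_\pm,c'_\pm$ are explicit.*

The authors remark, without proof, that further logarithmic terms and some analyticity in $1/\ln\varepsilon$ could be obtained.

The later theorems for other perturbations in [2, 3] also concern a crossing of two curves of the first two transverse modes. Low-lying gaps created by small cavities or holes are studied in [4, 5], and [5] discusses the shading of a crossing by other curves. For a single multiple eigenvalue of a bounded domain with a small hole or slit, splitting at several rates is known [6, 7]. A gap requires control of such a splitting uniformly in $\kappa$. Finiteness of the number of gaps in periodic strips is proved in [8] for Schrödinger operators under a restriction on the period. For point interactions it is posed as a question in [9].

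## 2. Results

A *channel* is a pair $\alpha=(\pm,p)$ with $p\in\{0,1,\dots\}$. Its threshold and weight are
$$\mu_\alpha=\big(\pi(p+\tfrac12)/d_\pm\big)^2,\qquad w_\alpha=1/(hd_\pm).$$
The operator $H^0(\kappa)$ has eigenvalues $\xi^2+\mu_\alpha$, where $\xi\in\kappa+\omega\mathbb Z$. Its orthonormal eigenfunctions are
$$\psi_{\alpha,\xi}=\pm\sqrt{w_\alpha}\,e^{i\xi x_1}\cos(\sqrt{\mu_\alpha}\,x_2)\,1_{\Pi_\pm},\qquad [\psi_{\alpha,\xi}]=\sqrt{w_\alpha}\,e^{i\xi x_1}.$$

Let $\mu_*$ be the least threshold common to both strips, with $\mu_*=\infty$ if there is none. It is finite exactly when $d/\pi$ is a ratio of odd integers.

For $1/4<E_0<\mu_*$, let $\Xi(E_0)$ be the set of real $\xi$ such that $\xi^2+\mu_\alpha=E_0$ for some $\alpha$. This $\alpha$ is unique, and we give $\xi$ the weight $w_\alpha$.

**Definition.** A *cluster* at $\kappa_0$ is a non-empty set $\Xi(E_0)\cap(\kappa_0+\omega\mathbb Z)$. An energy $E_0\in(1/4,\mu_*)$ is *balanced* if every cluster has as many positive as negative elements.

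If $E_0$ is balanced, there is a unique $N$ with $\max E_N^0=E_0=\min E^0_{N+1}$ (Section 3). We put
$$\mathcal E_-(\varepsilon)=\max_\kappa E_N^\varepsilon(\kappa),\qquad \mathcal E_+(\varepsilon)=\min_\kappa E_{N+1}^\varepsilon(\kappa).$$
Both numbers tend to $E_0$. If $\mathcal E_-<\mathcal E_+$, then $(\mathcal E_-,\mathcal E_+)$ is a gap, which we call *the gap at $E_0$*.

**Theorem 1.** *Let $d\in(0,\pi)$ and $h>0$ be arbitrary.*

*(a) There are only finitely many balanced energies.*

*(b) For every $\Lambda<\infty$ and all sufficiently small $\varepsilon$, every gap of $H^\varepsilon$ that meets $(-\infty,\Lambda]$ is the gap at a balanced energy. If $d/\pi$ is a ratio of odd integers, this holds with $\Lambda=\infty$.*

We now decide which gaps open. Let $\mathcal C=\{\xi_1,\dots,\xi_n\}$ be a cluster of a balanced energy, with weights $w_j$. For even $n$, call it *neutral* if $\sum_j w_j/\xi_j=0$. Call it *admissible* if $n\in\{1,2,3,5\}$, or if $n=4$ and it is neutral.

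Let $Q_0,\dots,Q_{n-1}$ be the monic orthogonal polynomials of the measure $\sum_j w_j\delta_{\xi_j}$, and put $\gamma_m=\sum_j w_jQ_m(\xi_j)^2$. Let $J$ be the Jacobi matrix of multiplication by $\xi$ in the basis $Q_m/\sqrt{\gamma_m}$. Let $J_m$ be $J$ with its first $m$ rows and columns deleted. Put
$$r=\lfloor n/2\rfloor,\qquad\sigma=n-r-1 .$$

If $\mathcal C$ is admissible and $n\ge2$, the spectrum of $J_\sigma$ consists of a number $a>0$, a number $-b<0$ and, for $n=4,5$, the number $0$ (Lemma 7). Let $p_+,p_-,p_0$ be the squared first components of the corresponding unit eigenvectors, with $p_0=0$ for $n=2,3$. Set
$$B_\pm=p_0+\frac{(\sqrt{p_+b}\pm\sqrt{p_-a})^2}{a+b},\qquad t_0=\frac{\pi}{2\ln(2/\varepsilon)},\qquad t_m=\frac{\pi m}{m!^2}\Big(\frac\varepsilon2\Big)^{2m}\quad(m\ge1).$$
Define $l_{\mathcal C}(\varepsilon)$ and $u_{\mathcal C}(\varepsilon)$ by the following table.

| cluster | $l_{\mathcal C}$ | $u_{\mathcal C}$ |
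|---|---|---|
| $n=1$ | $0$ | $\gamma_0t_0$ |
| $n=2$, not neutral | $B_-\gamma_0t_0$ | $B_+\gamma_0t_0$ |
| $n=2$, neutral | $\gamma_1t_1$ | $B_+\gamma_0t_0$ |
| $n=3$ | $\gamma_2t_2$ | $\gamma_1t_1$ |
| $n=4$, neutral | $B_-\gamma_1t_1$ | $B_+\gamma_1t_1$ |
| $n=5$ | $B_-\gamma_2t_2$ | $B_+\gamma_2t_2$ |

In every row $\lim_{\varepsilon\to0} l_{\mathcal C}/u_{\mathcal C}<1$. The clusters $\mathcal C$ and $-\mathcal C$ have the same entries. We write $f\sim g$ if $f/g\to1$ as $\varepsilon\to0$.

**Theorem 2.** *Let $E_0$ be balanced, and let $\varepsilon$ be sufficiently small.*

*(a) If some cluster is not admissible, there is no gap at $E_0$.*

*(b) If all clusters are admissible, then*
$$\mathcal E_--E_0\sim\max_{\mathcal C}l_{\mathcal C},\qquad \mathcal E_+-E_0\sim\min_{\mathcal C}u_{\mathcal C}.$$
*Put $\Theta=\lim_{\varepsilon\to0}(\max l_{\mathcal C}/\min u_{\mathcal C})\in[0,\infty]$. If $\Theta<1$, the gap at $E_0$ is open and has length $\sim(1-\Theta)\min u_{\mathcal C}$. If $\Theta>1$, there is no gap at $E_0$.*

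*(c) If $\Xi(E_0)$ is a single cluster of four or five points, the gap is open. The crossing is then at $\kappa=0$ or $\omega/2$, but the lower edge is attained at neither of these points.*

**Theorem 3.** *Let $\{a,-b\}$, with $a,b>0$ and weights $w_a,w_b$, be a cluster at $\kappa_0$ of a balanced energy $E_0$. Write $t=t_0$, $F_-=E^\varepsilon_N$ and $F_+=E^\varepsilon_{N+1}$. For small $\varepsilon$, on a fixed neighbourhood of $\kappa_0$, the function $F_-$ attains its maximum at exactly one point $\kappa_-$, and $F_+$ attains its minimum at exactly one point $\kappa_+$. There are functions $A_\pm,\tau_\pm$, real-analytic near $0$, such that*
$$F_\pm(\kappa_\pm)=E_0+tA_\pm(t)+O(\varepsilon^2),\qquad \kappa_\pm=\kappa_0+t\,\tau_\pm(t)+O(\varepsilon^2).$$
*Moreover,*
$$F_\pm''(\kappa_\pm)=\pm\frac{8(ab)^{3/2}}{(a+b)\sqrt{w_aw_b}}\;\frac{1+O(t)}{t},$$
$$A_\pm(0)=\frac{(\sqrt{w_ab}\pm\sqrt{w_ba})^2}{a+b},\qquad \tau_\pm(0)=\frac{w_b-w_a\mp(a-b)\sqrt{w_aw_b/(ab)}}{2(a+b)} .$$

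Under the hypotheses of [1], $\Xi(E_0)$ consists of two mirror two-point clusters. Theorem 3 therefore contains the theorem of [1] and replaces both of its logarithmic errors by $O(\varepsilon^2)$.

**Corollary 4.** *Suppose that $1,\omega^2,\omega^4$ are linearly independent over $\mathbb Q(\pi^2/d^2)$. For each $d$ this excludes only countably many $h$. Let $\mu_1<\mu_2\le\mu_3$ be the three lowest thresholds, counted with multiplicity. For every $\Lambda\ge\mu_3$ and all sufficiently small $\varepsilon$, the number of gaps meeting $(-\infty,\Lambda]$ is exactly*
$$\Big\lfloor\frac{2\sqrt{\mu_2-\mu_1}}\omega\Big\rfloor+\Big\lfloor\frac{\sqrt{\mu_3-\mu_1}+\sqrt{\mu_3-\mu_2}}\omega\Big\rfloor-\Big\lfloor\frac{\sqrt{\mu_2-\mu_1}}\omega\Big\rfloor .$$
*If $d/\pi$ is a ratio of odd integers, this is the number of gaps in the entire spectrum.*

**Examples.**

1. Let $d=3\pi/5$ and $h=2$. For small $\varepsilon$ the entire spectrum has exactly one gap. Each edge is attained at exactly two quasimomenta, both different from $0$ and $\omega/2$.
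2. Let $d<\pi/7$, $\omega^2=(10+\sqrt{97})/3$ and $E_0=(25+\omega^2)/4\approx7.9$. Three modes propagate. The clusters are $\{\pm\omega/2\}$, $\{\frac1{2\omega}\pm\omega\}$ and the mirror image of the latter. All weights are equal, and the table gives $\Theta<1$. So a gap opens above the third threshold.
3. Let $d=\pi/2$, $h=2\pi$ and $E_0=5/4$. The only cluster is $\{\pm\frac12,\pm1\}$, with $\gamma_1=3/(2\pi^2)$, $B_-=2/3$ and $B_+=1$. There is a gap with edges $\frac54+\frac{\varepsilon^2}{4\pi}+o(\varepsilon^2)$ and $\frac54+\frac{3\varepsilon^2}{8\pi}+o(\varepsilon^2)$.
4. Let $d=\pi/\sqrt7$, $h=\sqrt2\,\pi$ and $E_0=9/4$. The only cluster is $\{0,\pm\omega,\pm2\omega\}$. There is a gap of length of exact order $\varepsilon^4$.

**What is not proved.** If $\Theta=1$, Theorem 2 shows only that the gap, if present, has length $o(\min u_{\mathcal C})$. This case does not occur under the hypothesis of Corollary 4. If $\mu_*=\infty$, we do not exclude gaps that escape to infinite energy as $\varepsilon\to0$.

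## 3. Localisation: proof of Theorem 1(b)

Let $1/4<E_0<\mu_*$. Consider $N(\kappa)=\#\{l:E^0_l(\kappa)<E_0\}$ away from the finitely many points that carry clusters. It is locally constant there. The branches through a cluster at $\kappa_0$ are
$$E_0+2\xi_js+s^2,\qquad s=\kappa-\kappa_0 .$$
Hence, across $\kappa_0$, the function $N(\kappa)$ jumps by the number of negative $\xi_j$ minus the number of positive $\xi_j$.

*Unbalanced energies.* Here $N(\kappa)$ is not constant, so $E_l^0(\kappa')<E_0<E_l^0(\kappa'')$ for some $l,\kappa',\kappa''$. By (1) and continuity, a fixed neighbourhood of $E_0$ lies in $\operatorname{spec}H^\varepsilon$ for small $\varepsilon$.

*Balanced energies.* Here $N(\kappa)$ is a constant $N\ge1$. Thus $E_N^0\le E_0\le E^0_{N+1}$, with strict inequalities away from the clusters. Both equalities hold at every cluster with $n\ge2$, and such a cluster exists. By (1), for some $\delta>0$ and all small $\varepsilon$,
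$$[E_0-\delta,E_0+\delta]\setminus\operatorname{spec}H^\varepsilon=\{E:\mathcal E_-<E<\mathcal E_+\}.$$

*The energy $1/4$.* Since $E_1^0$ is not constant, the first band of $H^\varepsilon$ contains $[\inf\operatorname{spec}H^\varepsilon,\frac14+\delta]$ for a fixed $\delta>0$.

*Energies near and above a finite $\mu_*$.* The function $e^{i\xi x_1}\cos(\sqrt{\mu_*}\,x_2)$ is a Bloch eigenfunction for every $\varepsilon$ and every real $\xi$. So $[\mu_*,\infty)\subset\operatorname{spec}H^\varepsilon$. Also, some band of $H^0$ satisfies $\min E^0_l<\mu_*\le\max E_l^0$. By both inequalities in (1), the perturbed band contains $[\mu_*-\delta,\mu_*]$ for a fixed $\delta>0$ and small $\varepsilon$.

Compactness of $[1/4,\min(\Lambda,\mu_*)]$ completes the proof. ∎

We record a consequence for later use. At a cluster of a balanced energy, exactly $r$ of the $n$ branches lie below $E_0$ for small $s\neq0$. The perturbed branches, measured from $E_0$, are therefore
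$$\lambda_j(s)=E^\varepsilon_{N-r+j}(\kappa_0+s)-E_0,\qquad 1\le j\le n .$$
For a small fixed $s_0>0$ put
$$L_{\mathcal C}=\max_{|s|\le s_0}\lambda_r(s),\qquad U_{\mathcal C}=\min_{|s|\le s_0}\lambda_{r+1}(s),$$
with $L_{\mathcal C}=0$ if $n=1$. By (1), for small $\varepsilon$,
$$\mathcal E_-=E_0+\max_{\mathcal C}L_{\mathcal C},\qquad\mathcal E_+=E_0+\min_{\mathcal C}U_{\mathcal C}.\tag2$$

## 4. Finiteness: proof of Theorem 1(a)

We use a classical bound, going back to Estermann; see [10, Lemma 3.5]. For non-zero integers $A,B,M$ and any $\eta>0$, the equation $AX^2+BY^2=M$ has $O_\eta((|ABM|Z)^\eta)$ integer solutions with $|X|,|Y|\le Z$.

The *height* of a reduced fraction is the larger of the absolute values of its numerator and denominator.

**Lemma 5.** *Fix non-zero rationals $A,B$ and a number $K>0$. Uniformly in real $M\ne0$ and $\rho\ge2$, the equation $AX^2+BY^2=M$ has $O(\rho^{1/2})$ solutions $(X,Y)\in\mathbb Z\times\mathbb Q$ with heights at most $\rho^K$.*

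*Proof.* If a solution exists, then $M$ is rational of height $\rho^{O(1)}$. After clearing denominators, $A,B,M$ are integers of size $\rho^{O(1)}$. Then $(BY)^2=B(M-AX^2)$ is an integer, so $BY$ is an integer. Apply the quoted bound to $ABX^2+(BY)^2=BM$ with $\eta$ small. ∎

Let $E=\rho^2$ be balanced. Call a channel *open* if $\mu_\alpha<E$, and put $\xi_\alpha=\sqrt{E-\mu_\alpha}$. Balance means that, for every $\kappa$, equally many open channels have $\xi_\alpha\equiv\kappa$ and $\xi_\alpha\equiv-\kappa$ modulo $\omega$. So there is an involution $\alpha\mapsto\alpha'$ of the open channels, fixing those with $2\xi_\alpha\in\omega\mathbb Z$, such that
$$\xi_\alpha+\xi_{\alpha'}=\omega k,\qquad \xi_\alpha-\xi_{\alpha'}=\frac{\mu_{\alpha'}-\mu_\alpha}{\omega k}.\tag3$$
Here $k=k(\alpha)$ is an integer with $1\le k\le2\rho/\omega$. The second equation follows from the first. Squaring and adding gives, with $\Omega=\omega^2$,
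$$4E=\Omega k^2+2(\mu_\alpha+\mu_{\alpha'})+\frac{(\mu_{\alpha'}-\mu_\alpha)^2}{\Omega k^2}.\tag4$$
By (4), every bounded set contains only finitely many balanced energies. It remains to bound $\rho$.

There are $\rho+O(1)$ open channels in $\Pi_+$ and $\rho d/\pi+O(1)$ in $\Pi_-$. Let $\mathcal P$ be the set of open channels $(+,p)$ whose partner has the form $(+,p')$. Then
$$|\mathcal P|\ge(1-d/\pi)\rho-O(1).$$
It therefore suffices to show that $|\mathcal P|=O(\rho^{1/2})$.

For $\alpha\in\mathcal P$ put $u=p+p'+1$ and $v=p'-p$. Then $\mu_{\alpha'}-\mu_\alpha=uv$ and $2(\mu_\alpha+\mu_{\alpha'})=u^2+v^2$. All rational numbers below have height $\rho^{O(1)}$.

*Case 1: $\Omega$ is rational.* By (3), $Y=\xi_\alpha/\omega$ is rational, and $(2p+1)^2+4\Omega Y^2=4E$. Lemma 5 applies.

*Case 2: $\Omega$ is a quadratic irrational.* Write $\Omega^{-1}=\beta_0+\beta_1\Omega$ with $\beta_0,\beta_1\in\mathbb Q$. Then $\beta_1\ne0$, and $\beta_0^2+4\beta_1$ is not the square of a rational. Put $Y=uv/k$. By (4), the rationals
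$$M_1=k^2+\beta_1Y^2,\qquad M_2=u^2+v^2+\beta_0Y^2$$
are the same for all $\alpha\in\mathcal P$.

If $M_1\ne0$, Lemma 5 leaves $O(\rho^{1/2})$ pairs $(k,Y)$. Each pair determines $uv$ and $u^2+v^2$, and hence $\mu_\alpha$.

If $M_1=0$, then $Y=\ell k$, where $\ell$ is rational and is one of the two fixed numbers $\pm(-\beta_1)^{-1/2}$. Thus $Y^2=\ell uv$, and
$$M_2=u^2+\beta_0\ell uv+v^2=(1-\beta_0^2\ell^2/4)\,v^2+(u+\beta_0\ell v/2)^2 .$$
The discriminant $\beta_0^2\ell^2-4=\ell^2(\beta_0^2+4\beta_1)$ is not a rational square, and $u\ge1$. Hence $1-\beta_0^2\ell^2/4\neq0$ and $M_2\ne0$. Lemma 5 leaves $O(\rho^{1/2})$ pairs $(u,v)$.

*Case 3: $\Omega,1,\Omega^{-1}$ are linearly independent over $\mathbb Q$.* Then (4) determines $k$ and the unordered pair $\{\mu_\alpha,\mu_{\alpha'}\}$. So $|\mathcal P|\le2$. ∎

## 5. Exact reduction to a matrix

Fix a cluster $\{\xi_1,\dots,\xi_n\}$ at $\kappa_0$ of a balanced energy. Write $E=E_0+\lambda$, $\kappa=\kappa_0+s$, $V=\operatorname{diag}(\xi_j)$ and $\mathbf w=(\sqrt{w_j})_j$. Let $\operatorname{eig}_j$ denote the $j$-th smallest eigenvalue. The reduction combines the standard Krein–Schur complement argument with the classical diagonalisation of the logarithmic kernel by Chebyshev polynomials.

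**Proposition 6.** *There is $\delta_0>0$ such that, for small $\varepsilon$, there are $n\times n$ matrices $P(\lambda,s)$, holomorphic in $|\lambda|,|s|<\delta_0$ and Hermitian for real arguments, with the following properties. Put $M(\lambda,s)=2sV+s^2+P(\lambda,s)$.*

*(i) For small $s_0$ and real $|s|\le s_0$, we have $\lambda_j(s)=\operatorname{eig}_jM(\lambda_j(s),s)$.*

*(ii) Uniformly for complex arguments,*
$$P=\frac{t_0}{1+t_0q_0(\lambda,s)}\,\mathbf w\mathbf w^T+O(\varepsilon^2).$$
*The function $q_0$ is bounded, holomorphic, independent of $\varepsilon$, and real for real arguments.*

*(iii) For real arguments there is an orthonormal basis $e_0,\dots,e_{n-1}$, depending only on $(\varepsilon,s)$, in which*
$$V=J+O(\varepsilon^2),\qquad(1-o(1))D\le P\le(1+o(1))D,\qquad D=\operatorname{diag}(\gamma_mt_m)_{m=0}^{n-1}.$$
*The errors are uniform in $(\lambda,s)$.*

*Proof.* **Step 1: an equation on the window.** Let $X=H^{1/2}(-1,1)$ and $(\Gamma u)(y)=[u](\varepsilon y)$. The map $\Gamma$ is bounded from the form domain of $H^0(\kappa)$ onto $X$. Its kernel is the form domain of $H^\varepsilon(\kappa)$. So $H^\varepsilon(\kappa)u=Eu$ if and only if
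$$\Gamma u=0,\qquad (H^0(\kappa)-E)u=-\Gamma^*f$$
in the form sense, for a necessarily unique $f\in X^*$.

Let $\psi_j=\psi_{\alpha_j,\xi_j+s}$ be the eigenfunctions belonging to the cluster. Let $\mathcal R$ be the resolvent of $H^0(\kappa)$ at $E$, reduced to their orthogonal complement. It exists for small $\delta_0$. Define
$$G=\Gamma\mathcal R\Gamma^*,\qquad (S\mathbf c)(y)=\sum_jc_j\sqrt{w_j}\,e^{i\varepsilon(\xi_j+s)y}.$$
With $u=\sum c_j\psi_j-\mathcal R\Gamma^*f$, the eigenvalue problem becomes
$$Gf=S\mathbf c,\qquad(2sV+s^2-\lambda)\mathbf c+S^*f=0 .$$
We show below that $G:X^*\to X$ is invertible. With $P=S^*G^{-1}S$ it follows that
$$\dim\ker(H^\varepsilon(\kappa)-E)=\dim\ker(M(\lambda,s)-\lambda).\tag5$$

**Step 2: the kernel.** The integral kernel of $G$ is $g(\varepsilon(y-y'))$, where
$$g(x)=\sum_{\xi\in\kappa+\omega\mathbb Z}e^{i\xi x}\,{\sum_\alpha}'\frac{w_\alpha}{\xi^2+\mu_\alpha-E}.$$
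The prime omits the $n$ terms of the cluster. This formula also defines $G$ for complex $(\lambda,s)$.

Each inner sum is holomorphic. For large $|\xi|$ it equals
$$\frac{\tanh(zd_+)+\tanh(zd_-)}{2hz}=\frac1{h\sqrt{\xi^2+1}}+O(|\xi|^{-3}),\qquad z=\sqrt{\xi^2-E}.$$
By Poisson summation, the terms $h^{-1}(\xi^2+1)^{-1/2}$ contribute
$$\frac2\pi\sum_{l\in\mathbb Z}K_0(|x+2hl|)\,e^{-2ih\kappa l}$$
to $g$, where $K_0$ is the modified Bessel function. A Fourier series with coefficients $O(|\xi|^{-3})$ is $C^1$, and its derivative has modulus of continuity $O(|x\ln|x||)$. By the expansion of $K_0$ at zero, near $x=0$ we therefore have
$$g(x)=-\tfrac2\pi\ln|x|+q(x),\qquad \|q\|_{C^1}\le C,\qquad q(x)=q_0+q_1x+O(x^2|\ln|x||).\tag6$$
After decreasing $\delta_0$, all terms are holomorphic in $(\lambda,s)$ and all bounds are uniform. For real arguments $g(-x)=\overline{g(x)}$, so $q_0$ is real.

**Step 3: inversion.** Expand $\phi\in X$ in Chebyshev polynomials, $\phi=\sum\phi_mT_m$. The quantity $\sum(1+m)|\phi_m|^2$ is equivalent to $\|\phi\|_X^2$. This standard fact follows from the invariance of the Dirichlet integral under the Joukowski map.

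Put $f_m=T_m/(\pi\sqrt{1-y^2})$. We use the classical identities
$$-\int_{-1}^1\ln|y-y'|\,f_m(y')\,dy'=\begin{cases}\ln2,&m=0,\\ T_m(y)/m,&m\ge1.\end{cases}$$
Write $G=G_1+W$, where $G_1$ has kernel $-\frac2\pi\ln|\varepsilon(y-y')|+q_0$. With $\tilde t=t_0/(1+t_0q_0)$, the identities give
$$G_1^{-1}\phi=\tilde t\,\phi_0f_0+\frac\pi2\sum_{m\ge1}m\,\phi_mf_m.\tag7$$
In particular $G_1^{-1}:X\to X^*$ is uniformly bounded.

The kernel of $W$ and its first derivatives are $O(\varepsilon)$. So $W$ has norm $O(\varepsilon)$ as a map $L^2\to H^1$ and as a map $(H^1)^*\to L^2$. By interpolation it has norm $O(\varepsilon)$ from $X^*$ to $X$. Hence $G$ is invertible for small $\varepsilon$, with uniformly bounded inverse, and
$$G^{-1}=G_1^{-1}-G_1^{-1}(W-WG^{-1}W)G_1^{-1}.\tag8$$

**Step 4: proof of (ii).** The holomorphic extension of $P$ is
$$P_{jk}=\sqrt{w_jw_k}\int_{-1}^1e^{-i\varepsilon(\xi_j+s)y}\,\big(G^{-1}e^{i\varepsilon(\xi_k+s)\,\cdot}\big)(y)\,dy .$$
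Each exponential $\phi$ here satisfies $\phi_0=1+O(\varepsilon^2)$ and $\|\phi-\phi_0\|_X=O(\varepsilon)$. By (7), the first term of (8) contributes $\tilde t+O(\varepsilon^2)$ to the integral. Since $G_1^{-1}\phi=\tilde tf_0+O(\varepsilon)$ in $X^*$, the second term contributes
$$-\tilde t^{\,2}\iint\big(q(\varepsilon(y-y'))-q_0\big)f_0(y)f_0(y')\,dy\,dy'+O(\varepsilon^2).$$
The linear term of (6) integrates to zero. What remains is $O(t_0^2\varepsilon^2|\ln\varepsilon|+\varepsilon^2)=O(\varepsilon^2)$.

**Step 5: proof of (i).** For real arguments $\partial_\lambda G=\Gamma\mathcal R^2\Gamma^*\ge0$, so $\partial_\lambda P\le0$. Thus $\lambda\mapsto\operatorname{eig}_jM(\lambda,s)-\lambda$ is continuous and strictly decreasing. For small $s_0$ and $\varepsilon$ we have $\|M\|<\delta_0/2$, so this function has exactly one zero in $[-\delta_0/2,\delta_0/2]$.

These $n$ zeros are non-decreasing in $j$. By (5) they are all the eigenvalues of $H^\varepsilon(\kappa)-E_0$ in that interval, with multiplicity. By (1) they are $\lambda_1(s),\dots,\lambda_n(s)$.

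**Step 6: proof of (iii).** Put
$$\|\phi\|_\varepsilon^2=t_0|\phi_0|^2+\frac\pi4\sum_{m\ge1}m|\phi_m|^2 .$$
By (7), $\|G_1^{-1}\phi\|_{X^*}\le C\|\phi\|_\varepsilon$. For real arguments, (7) and (8) then give
$$\langle G^{-1}\phi,\phi\rangle=(1+O(t_0))\|\phi\|^2_\varepsilon .$$
Now use the Jacobi–Anger expansion $e^{ixy}=\mathcal J_0(x)+2\sum_{m\ge1}i^m\mathcal J_m(x)T_m(y)$, where $\mathcal J_m$ are the Bessel functions. It yields
$$\langle P\mathbf c,\mathbf c\rangle=(1+O(t_0))\sum_{m\ge0}t_m|\langle\mathbf c,v_m\rangle|^2,\tag9$$
where
$$(v_m)_j=\sqrt{w_j}\;m!\,(2/\varepsilon)^m\mathcal J_m(\varepsilon(\xi_j+s)).$$
We have $|v_m|\le C^{m+1}$. For fixed $m$ we also have $(v_m)_j=\sqrt{w_j}(\xi_j+s)^m+O(\varepsilon^2)$.

The $\xi_j$ are distinct. Hence the Gram–Schmidt process applied to $v_0,\dots,v_{n-1}$ gives an orthonormal basis with
$$(e_m)_j=\sqrt{w_j/\gamma_m}\,Q_m(\xi_j)+O(\varepsilon^2).$$
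The leading term does not depend on $s$, because $(\xi+s)^m$ is a monic polynomial of degree $m$ in $\xi$. In this basis $V=J+O(\varepsilon^2)$. Moreover, for $m<n$,
$$\langle\mathbf c,v_m\rangle=(\sqrt{\gamma_m}+O(\varepsilon^2))\langle\mathbf c,e_m\rangle+\sum_{i<m}O(1)\langle\mathbf c,e_i\rangle .$$
We have $t_m=o(t_i)$ for $i<m$, and the terms of (9) with $m\ge n$ sum to $O(\varepsilon^{2n})|\mathbf c|^2$. So (9) equals $(1+o(1))\sum_{m<n}\gamma_mt_m|\langle\mathbf c,e_m\rangle|^2$. ∎

## 6. Proof of Theorem 2

We use standard facts about Jacobi matrices. The spectrum is simple, eigenvectors have non-zero first component, and the spectra of $J_m$ and $J_{m+1}$ strictly interlace.

**Lemma 7.** *If $\mathcal C$ is not admissible, $J_\sigma$ has two non-zero eigenvalues of the same sign. If $\mathcal C$ is admissible and $n\ge2$, then $J_\sigma$ has exactly one positive and one negative eigenvalue. For even $n$, neutrality is equivalent to $\det J_1=0$. For odd $n$, the diagonal of $J$ vanishes.*

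*Proof.* The eigenvalues of $J$ are the $\xi_j$. For even $n$ they are non-zero, and
$$\det J_1/\det J=(J^{-1})_{00}=\gamma_0^{-1}\sum_j w_j/\xi_j .$$
For odd $n$ the cluster contains $0$. It is then symmetric, with symmetric weights. So $J$ has zero diagonal and every $J_m$ has symmetric spectrum.

The matrix $J_\sigma$ has size $r+1$. This settles $n=2,3,5$. For $n=4$, interlacing gives $J_1$ a negative and a positive eigenvalue. Its middle eigenvalue vanishes exactly in the neutral case. For $n\ge6$, the matrix $J_\sigma$ has at least three non-zero eigenvalues. ∎

Let $\nu^{(m)}_j(\tau)=\operatorname{eig}_j(\tau J_m+ee^T)$, where $e$ is the first coordinate vector.

**Lemma 8.** *If $\mathcal C$ is admissible and $n\ge2$, then*
$$\sup_{\tau\in\mathbb R}\nu_r^{(\sigma)}(\tau)=B_-,\qquad \inf_{\tau\in\mathbb R}\nu^{(\sigma)}_{r+1}(\tau)=B_+.$$

*Proof.* By the secular equation of a rank-one perturbation, a number $\nu>0$ is an eigenvalue of $\tau J_\sigma+ee^T$ if and only if
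$$\nu=p_0+\frac{p_+}{1-ay}+\frac{p_-}{1+by},\qquad y=\tau/\nu .$$
Put $z=\dfrac{a(1+by)}{b(1-ay)}$. As $y$ runs over the reals other than the two poles, $z$ runs over $\mathbb R\setminus\{0,-1\}$. The right-hand side equals
$$p_0+\frac{p_+b+p_-a+p_+bz+p_-a/z}{a+b}.$$
The closure of its range is $(-\infty,B_-]\cup[B_+,\infty)$.

So no eigenvalue ever lies in $(B_-,B_+)$. At $\tau=0$ we have $\nu_r^{(\sigma)}=0\le B_-$ and $\nu^{(\sigma)}_{r+1}=1\ge B_+$, the last inequality by Cauchy–Schwarz. By continuity, $\nu_r^{(\sigma)}\le B_-$ and $\nu_{r+1}^{(\sigma)}\ge B_+$ for all $\tau$. The description of the range shows that both bounds are sharp. If $B_-=0$, the first is attained at $\tau=0$. ∎

**Lemma 9.** *For $0\le m<n$ and $1\le j\le n-m$, locally uniformly in $\tau\in\mathbb R$,*
$$\frac{\lambda_j(\gamma_mt_m\tau/2)}{\gamma_mt_m}\longrightarrow\nu_j^{(m)}(\tau).$$

*Proof.* By Proposition 6(i) and (iii),
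$$\operatorname{eig}_jM^-(s)\le\lambda_j(s)\le\operatorname{eig}_jM^+(s),\qquad M^\pm(s)=2s\big(J+O(\varepsilon^2)\big)+s^2+(1\pm o(1))D.\tag{10}$$
Put $s=\gamma_mt_m\tau/2$, divide $M^\pm$ by $\gamma_mt_m$, and split off the first $m$ coordinates. The lower right block tends to $\tau J_m+ee^T$, and the off-diagonal blocks are bounded. If $m\geq 1$, the least eigenvalue $K$ of the upper left block tends to $+\infty$.

Compression to the lower right block gives the required upper bound. For the lower bound, Cauchy–Schwarz allows us to drop the off-diagonal blocks if we subtract $K/2$ from the upper block and $C/K$ from the lower one. ∎

### 6.1. Inadmissible clusters

Lemma 9 gives $U_{\mathcal C}\le\lambda_{r+1}(0)\sim\gamma_\sigma t_\sigma$. The number $\nu^{(\sigma)}_r(\tau)$ is at least the second largest eigenvalue of $\tau J_\sigma$. By Lemma 7 it is unbounded above. Lemma 9 therefore gives $L_{\mathcal C}/t_\sigma\to\infty$. So $L_{\mathcal C}>U_{\mathcal C}$ for small $\varepsilon$, and (2) proves part (a).

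From now on $\mathcal C$ is admissible. By (2), part (b) follows once we show $U_{\mathcal C}\sim u_{\mathcal C}$ and, for $n\ge2$, $L_{\mathcal C}\sim l_{\mathcal C}$.

### 6.2. The upper edge

For $n=1$ we have $V=0$ and $\lambda_1(s)=s^2+(1+o(1))\gamma_0t_0$. This gives the claim.

For even $n$, the left inequality of (1) gives $\lambda_{r+1}(s)\ge C^{-1}|s|$.

For $n=3,5$ and $s\ne0$, consider the subspace on which $c_j=0$ whenever $s\xi_j<0$, in the original coordinates. It has dimension $n-r$. On this subspace, (9) gives
$$\langle M\mathbf c,\mathbf c\rangle\ge2|s|\sum_j|\xi_j||c_j|^2+\tfrac12t_0|\langle\mathbf c,v_0\rangle|^2\ge C^{-1}\min(|s|,t_0)\,|\mathbf c|^2 .$$
The last inequality holds because only one $\xi_j$ vanishes and the corresponding component of $v_0$ stays away from zero. Thus $\lambda_{r+1}(s)\ge C^{-1}\min(|s|,t_0)$. In these cases $t_\sigma=o(t_0)$.

Since $\lambda_{r+1}(0)=O(t_\sigma)$, for every $n\ge2$ the minimum is attained at $s=O(t_\sigma)$. Lemmas 8 and 9 give $U_{\mathcal C}\sim B_+\gamma_\sigma t_\sigma$. For $n=3$ we have $a=b$ and $p_\pm=\frac12$, so $B_+=1$.

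### 6.3. The lower edge

Let $n=2$. By (1), $\lambda_1(s)\le-C^{-1}|s|+Ct_0$ and $\lambda_1(0)\ge0$. So the maximum is attained at $s=O(t_0)$. If $\mathcal C$ is not neutral, then $B_->0$, and Lemmas 8 and 9 give $L_{\mathcal C}\sim B_-\gamma_0t_0$.

In the four remaining cases, put $m=1$ for $n=2,4$ and $m=2$ for $n=3,5$. By Lemma 7, $J_m$ is a singular matrix of size $2r-1$.

- If $r=1$, then $J_m=(0)$ and $\nu_1^{(m)}\equiv1$.
- If $r=2$, then $m=\sigma$ and $\sup\nu^{(m)}_2=B_->0$.

Write $B=\sup_\tau\nu_r^{(m)}(\tau)$. We must show that $L_{\mathcal C}\sim B\gamma_mt_m$. Lemma 9 gives the lower bound. For the upper bound we split the range of $s$ at
$$s_*=R\sqrt{t_{m-1}t_m},$$
where $R\ge1$ is a constant chosen below. Note that $t_{m-1}/t_m=O(\varepsilon^{-2})$.

*The range $|s|\le s_*$.* Here $s^2+|s|\varepsilon^2=o(t_m)$. Compress $M^+(s)$ to the span of $e_m,\dots,e_{n-1}$. The result is $2sJ_m+\gamma_mt_mee^T+o(t_m)$. Hence $\lambda_r(s)\le(B+o(1))\gamma_mt_m$.

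*The range $s_*\le|s|\le s_0$.* We show that $\lambda_r(s)<0$. Let $z$ be a unit null vector of $J_m$, extended by zeros in the first $m$ coordinates. Then $Jz$ is a non-zero multiple of $e_{m-1}$. If $r=2$, let $z'$ be a unit eigenvector of $J_m$, extended in the same way, whose eigenvalue has sign opposite to that of $s$. For a small constant $\delta>0$ put
$$\theta=\delta\min(1,|s|/t_{m-1}),\qquad\mathbf c=\beta\big(z-\theta\operatorname{sgn}(s)Jz\big)+\beta'z',$$
with $\beta,\beta'\in\mathbb C$. The terms with $\beta'$ are omitted if $r=1$. These vectors form an $r$-dimensional subspace.

Since $Jz$ is orthogonal to $z$ and $z'$, for small $\delta$ we have
$$\operatorname{sgn}(s)\langle J\mathbf c,\mathbf c\rangle\le(-2\theta|Jz|^2+C\theta^2)|\beta|^2+C\theta|\beta\beta'|-C^{-1}|\beta'|^2\le-C_1^{-1}\theta\,(|\beta|^2+|\beta'|^2).$$
Therefore
$$\frac{\langle M^+(s)\mathbf c,\mathbf c\rangle}{|s|\theta\,(|\beta|^2+|\beta'|^2)}\le-\frac2{C_1}+C_2\Big(\frac{t_{m-1}\theta}{|s|}+\frac{t_m}{|s|\theta}+\frac{|s|+\varepsilon^2}{\theta}\Big),$$
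where $C_1,C_2$ depend only on the cluster.

The first term in the bracket is at most $\delta$. The second is at most $1/(\delta R)$. The third is at most
$$\delta^{-1}(|s|+\varepsilon^2)(1+t_{m-1}/|s|)\le\delta^{-1}(s_0+o(1)),$$
because $\varepsilon^2t_{m-1}/s_*=O(\varepsilon)$.

Choose $\delta$ small, then $R$ large and $s_0$ small, and finally $\varepsilon$ small. Then $M^+(s)$ is negative definite on an $r$-dimensional subspace, and (10) gives $\lambda_r(s)<0$. This completes the proof of part (b).

### 6.4. Part (c)

Since $\Xi(E_0)=-\Xi(E_0)$, a single cluster lies at $\kappa_0\in\{0,\omega/2\}$ and has symmetric weights. It is therefore admissible for $n=4,5$, and $\Theta=B_-/B_+<1$.

By (10), $\lambda_2(0)\sim\gamma_{n-2}t_{n-2}=o(t_\sigma)$, whereas $L_{\mathcal C}\sim B_-\gamma_\sigma t_\sigma$. So the lower edge is not attained at $\kappa_0$. By (1), it is attained only near $\kappa_0$. ∎

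## 7. Proof of Theorem 3

By Sections 6.2 and 6.3, all points where $\lambda_1$ attains its maximum or $\lambda_2$ its minimum lie in $|s|\le Rt$, for a fixed large $R$. Put
$$\Phi(\nu,\tau,t)=\det\Big(2\tau V+t\tau^2-\nu+\frac{\mathbf w\mathbf w^T}{1+tq_0(t\nu,t\tau)}\Big).$$
This function is holomorphic for bounded $(\nu,\tau)$ and small complex $t$, and it is real for real arguments. By Proposition 6(ii), for $t=t_0$,
$$\Phi^\varepsilon(\nu,\tau):=t^{-2}\det\big(M(t\nu,t\tau)-t\nu\big)=\Phi(\nu,\tau,t)+O(\varepsilon^2/t),$$
uniformly on bounded subsets of $\mathbb C^2$.

The zeros of $\Phi(\cdot,\tau,0)$ are
$$\nu^0_\pm(\tau)=(a-b)\tau+\frac{w_a+w_b}2\pm\sqrt{\Big((a+b)\tau+\frac{w_a-w_b}2\Big)^2+w_aw_b}.$$
They are simple in a complex neighbourhood of $[-R,R]$. By Rouché's theorem and the implicit function theorem, $\Phi$ and $\Phi^\varepsilon$ have unique simple zeros $\nu_\pm(\tau,t)$ and $\nu^\varepsilon_\pm(\tau)$ near $\nu_\pm^0(\tau)$. These zeros are holomorphic in their arguments, and
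$$\nu_\pm^\varepsilon(\tau)-\nu_\pm(\tau,t)=O(\varepsilon^2/t).\tag{11}$$
By Cauchy's estimates, (11) also holds for the first two $\tau$-derivatives on $[-R,R]$. By Proposition 6(i) and Lemma 9,
$$F_\pm(\kappa_0+t\tau)=E_0+t\,\nu_\pm^\varepsilon(\tau),\qquad\tau\in[-R,R].\tag{12}$$

Direct differentiation shows that $\pm(\nu_\pm^0)''>0$ on $\mathbb R$. The only critical point of $\nu_\pm^0$ is the number $\tau_\pm(0)$ in the statement, and we take $R>|\tau_\pm(0)|$. The critical value is $A_\pm(0)$. The second derivative there is $\pm8(ab)^{3/2}/((a+b)\sqrt{w_aw_b})$.

By the analytic implicit function theorem, $\nu_\pm(\cdot,t)$ has a critical point $\tau_\pm(t)$ that is analytic in $t$. Put $A_\pm(t)=\nu_\pm(\tau_\pm(t),t)$.

For small $\varepsilon$, the function $\pm\nu^\varepsilon_\pm$ is uniformly convex on $[-R,R]$. By (11), its unique critical point is $\tau_\pm(t)+O(\varepsilon^2/t)$, and the value of $\nu_\pm^\varepsilon$ there is $A_\pm(t)+O(\varepsilon^2/t)$. All the assertions now follow from (12). ∎

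## 8. Proof of Corollary 4

All thresholds lie in the field $\mathbb F=\mathbb Q(\pi^2/d^2)$. By hypothesis, $\Omega,1,\Omega^{-1}$ are linearly independent over $\mathbb F$. Hence a number $E$ satisfying (4) is not a threshold, and it determines the unordered pair $\{\mu_\alpha,\mu_{\alpha'}\}$.

Thresholds below $\mu_*$ are distinct. So, for a balanced energy, the involution of Section 4 has a single orbit. There are two possibilities:

- $\mu_1<E<\mu_2$ and $2\sqrt{E-\mu_1}\in\omega\mathbb Z$;
- $\mu_2<E<\mu_3$ and $\sqrt{E-\mu_1}+\sqrt{E-\mu_2}\in\omega\mathbb Z$.

Conversely, all these energies are balanced, since $\mu_3\le\mu_*$. Both expressions are strictly increasing in $E$. By (4), neither is a positive multiple of $\omega$ at an endpoint of its interval. Counting the solutions gives the stated number.

In the first case there is one two-point cluster. In the second case there are two mirror two-point clusters, because a four-point cluster would give the involution two fixed points. In both cases $\Theta<1$, so the gap opens by Theorem 2. By Theorem 1(b) there are no other gaps in the stated range. ∎
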